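# Diffractive production of high masses in DIS with running QCD coupling: the non-linear solution in the DGLAP region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-linear evolution equation for diffractive production in DIS with running QCD coupling, in the high energy limit in which $\ln Q^2/\ln Q_s^2$ is fixed and exceeds one. The full BFKL kernel and all non-linear terms are kept. We prove that the fraction of events with a rapidity gap larger than $Y_0$ tends to $1-2^{m-1}$ with $m=\min(1,\sqrt{Y_0/Y_*})$, where $Y_*$ is an explicit function of $x_{Bj}$ and $Q^2$. The limit has no free parameter, and it does not depend on the target or on the freezing of the coupling. Summed over the gaps, diffraction reaches one half of the total cross section, although the scattering amplitude is small.

## I. Introduction

This paper concerns the diffractive production of large masses in DIS, which in the CGC/saturation approach is governed by the Kovchegov–Levin (KL) equation [1]. We denote by $Y=\ln(1/x_{Bj})$ the total rapidity and by $Y_0$ the minimal gap.

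Contreras, Levin, Meneses and Potashnikova [2] derived from this equation a DGLAP evolution for the produced gluons. They fixed the coupling and treated these gluons as dilute, so that the evolution above the gap is linear. Their fits required $\bar\alpha_S\approx0.1$, which they attributed to missing next-to-leading corrections.

At fixed coupling the non-linear problem was studied by Mueller and Munier [3] and by Le, Mueller and Munier [4]. From a model of the fluctuations of the dipole cascade they obtained the gap distribution $\propto[Y/(Y_0(Y-Y_0))]^{3/2}$ in the geometric scaling window, and Ref. [4] found its normalization. Gaps with $Y_0\sim Y-Y_0$ then form a fraction of order $Y^{-1/2}$ of the events. The deep saturation region is treated in Refs. [5,6]. In Ref. [7] saturation supplies the input for a linear DGLAP evolution of the diffractive gluon distribution.

Kovchegov [8] showed that the running coupling enters the KL equation through the same kernel as in the Balitsky–Kovchegov (BK) equation [9]. The resulting equation has been solved numerically [10,11]. The only analytic treatment of its gap distribution that we know is a heuristic, unnormalized extension of the fixed coupling picture in Ref. [10].

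Here we find its high energy solution. Let $Y\to\infty$ with $\ln(Q^2/\Lambda^2)/\ln(Q_s^2/\Lambda^2)\to\lambda>1$. We prove that, uniformly in $0\le Y_0\le Y$,

$$
\frac{\sigma^{\rm diff}(Y,Y_0,Q^2)}{\sigma_{\rm tot}(Y,Q^2)}=1-2^{\,m-1}+o(1),\qquad m=\min\Big(1,\sqrt{Y_0/Y_*}\Big).\tag{1}
$$

The rapidity $Y_*$ is given parametrically by

$$
\frac{Y}{Y_*}=1+\frac{2}{\bar\gamma\chi(\bar\gamma)}\int_{\bar\gamma}^{\gamma}\chi(\gamma')\,d\gamma',\qquad
\lambda=\frac{\chi(\gamma)}{\chi(\bar\gamma)}\sqrt{\frac{Y_*}{Y}},\qquad \bar\gamma<\gamma<1,\tag{2}
$$

where $\chi$ is the BFKL eigenvalue and $\bar\gamma\approx0.63$. Thus the running of the coupling changes the answer qualitatively: gaps with $Y_0\sim Y-Y_0$ make up a finite fraction of all events.

The mechanism is simple. The KL initial condition doubles a small amplitude at rapidity $Y_0$. This is equivalent to a shift of the rapidity by $\ln2/\omega(Y_0)$, where $\omega=\partial\ln N/\partial Y$ is the local intercept. The shift survives the subsequent evolution, while the intercept decreases. Hence the factor 2 turns into $2^m$ with $m=\omega(Y)/\omega(Y_0)$.

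Several ingredients are known. The semi-classical trajectories and the critical line go back to Ref. [12]. Ref. [6] writes the diffractive $S$-matrix as a shifted elastic one, in a model without transverse dimensions and in the saturation region at fixed coupling. The loss of memory of the target at running coupling [13] corresponds to $m=0$. Logarithmic transformations and semi-classical bounds are standard tools for reaction–diffusion equations [14]. The new step is to control ratios of amplitudes, and not only their logarithms, since Eq. (1) is invisible at logarithmic accuracy.

Section II sets up the equations and section III describes the elastic amplitude. In section IV we follow the dipole that scatters, and in section V we derive Eq. (1) and its consequences. Technical estimates are placed in the appendices.

## II. The CGC/saturation equations with running coupling

As in Refs. [4,10], the target is a large nucleus and we neglect the dependence on the impact parameter. Per unit area,

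$$
\sigma_{\rm tot}=\int d^2r\,dz\,|\Psi^{\gamma^*}|^2\,2N,\qquad
\sigma^{\rm diff}=\int d^2r\,dz\,|\Psi^{\gamma^*}|^2\,N^D ,\tag{3}
$$

where $N=1-S$ is the elastic dipole amplitude. We use $\xi=\ln(1/r^2\Lambda^2)$ and the coupling $\bar\alpha_S=1/[b_0\max(\xi,\xi_0)]$, with $b_0=(11N_c-2N_f)/12N_c$ and any $\xi_0>0$. We set $t=Y/b_0$ and $t_0=Y_0/b_0$.

Order the daughter dipoles so that $r_1\le r_2$, and write $y_i=\ln(r^2/r_i^2)$ and $u_i=u(t,\xi+y_i)$. The BK equation is

$$
\partial_tu=\mathcal B[u]\equiv\int dK_\xi\,\{u_1(1-u_2)+u_2-u\},\tag{4}
$$

$$
dK_\xi=\frac{F_\xi(y_1,y_2)}{\max(\xi,\xi_0)}\,dK,\qquad dK=\Theta(r_2-r_1)\frac{d^2r_1}{\pi}\frac{r^2}{r_1^2r_2^2}.\tag{5}
$$

We make two assumptions.

* The factor $F_\xi\ge0$ is continuous and bounded, and $F_\xi\to1$ as $\xi\to\infty$, uniformly on bounded sets of $(y_1,y_2)$. This holds for the parent dipole, smallest dipole and Balitsky prescriptions (appendix A).
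* For every $\gamma<1$, $N(0,\xi)\le C_\gamma e^{-\gamma\xi}$ at $\xi>0$. This holds in the McLerran–Venugopalan and Golec-Biernat–Wüsthoff models.

By a solution we mean a classical one. It satisfies $0<u\le1$, is continuously differentiable in $t$ and locally Lipschitz in $\xi$, and is bounded by a positive power of $r$ on finite intervals of $t$.

For $0<\gamma<1$ the functions $e^{-\gamma y_1}$ and $|y_2|(1+e^{-\gamma y_2})$ are integrable with $dK$, and

$$
\int dK\,\{e^{-\gamma y_1}+e^{-\gamma y_2}-1\}=\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).\tag{6}
$$

By dominated convergence, the same integral with $dK_\xi$ equals $[\chi(\gamma)+o(1)]/\xi$ at large $\xi$, locally uniformly in $\gamma$.

For $k>1$ let $\mathcal N_k(t,t_0;\xi)$ be the solution of Eq. (4) that equals $1-S^k(t_0,\xi)$ at $t=t_0$. The KL equation [1,8] states that

$$
N^D=2N-\mathcal N_2 .\tag{7}
$$

The cross section with a fixed gap is $n^D=-\partial N^D/\partial Y_0$.

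We shall often compare two functions with values in $[0,1]$. Let $u$ be a subsolution, $\partial_tu\le\mathcal B[u]$, and $v$ a supersolution, $\partial_tv\ge\mathcal B[v]$. Their difference $D=u-v$ obeys

$$
\partial_tD\le\int dK_\xi\,\{D_1(1-u_2)+D_2(1-v_1)-D\}.\tag{8}
$$

It follows that $u\le v$ at all rapidities if this is true initially, provided $u$ is bounded by a power of $r$. Indeed, for small $\gamma>0$ the function $D-\eta e^{Ct-\gamma\xi}$ is negative at large $|\xi|$. At its first zero we would have $\partial_tD\ge CD$, whereas Eq. (8) gives $\partial_tD\le C'D$ with $C'$ independent of $C$. So for $C>C'$ it has no zero, and we let $\eta\to0$. The supersolution inequality was used only where $v<1$.

Convexity of the $k$-th power gives $kS^{k-1}(S_1S_2-S)\le(S_1S_2)^k-S^k$. Hence $1-S^k$ is a supersolution, and comparison yields

$$
N\le\mathcal N_k\le1-S^k\le kN,\qquad \mathcal N_k\ \text{is non-decreasing in }t_0.\tag{9}
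$$

In particular $n^D\ge0$ and $N^D\le N$, which is the Pumplin bound [15].

## III. The elastic amplitude with logarithmic accuracy

Define $\bar\gamma$ and $\kappa\approx4.88$ by $\chi'(\bar\gamma)=\chi(\bar\gamma)/\bar\gamma=\kappa$. For $\bar\gamma\le\gamma<1$ put

$$
A(\gamma)=\bar A+\int_{\bar\gamma}^\gamma\chi(\gamma')\,d\gamma',\qquad \bar A=\tfrac12\bar\gamma\chi(\bar\gamma),\qquad g(\gamma)=\frac{\chi(\gamma)}{\sqrt{A(\gamma)}}=\frac{d\,(2\sqrt A)}{d\gamma}.\tag{10}
$$

The combination $2A\chi'-\chi^2$ vanishes at $\bar\gamma$ and has derivative $2A\chi''>0$. Therefore $g$ increases strictly from $\sqrt{2\kappa}$ to infinity. The critical line is $\xi_s(t)=\sqrt{2\kappa t}$, the leading term of $\ln(Q_s^2/\Lambda^2)$.

The semi-classical trajectories [12] follow the critical line up to some rapidity $t_*=Y_*/b_0$ and then leave it:

$$
A(\gamma(t))=\bar A\max(1,t/t_*),\qquad \xi^*(t)=\sqrt t\,g(\gamma(t)),\qquad \omega(t)=\sqrt{\frac{\bar A}{\min(t,t_*)}} .\tag{11}
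$$

Differentiation gives

$$
\omega=\frac{\chi(\gamma)}{\xi^*},\qquad \dot\xi^*=\frac{\chi'(\gamma)}{\xi^*},\qquad \dot\gamma=\Theta(t-t_*)\frac{\omega}{\xi^*}.\tag{12}
$$

For $t>t_*$ this is DGLAP evolution at fixed $\omega$, with the anomalous dimension $1-\gamma$ taken from the BFKL kernel. The condition $\xi^*(t)=\lambda\xi_s(t)$ at the end point is Eq. (2). For $\lambda=1$ we take $Y_*=Y$.

Fix $\gamma_1<1$ above the value of $\gamma$ at the end point, and define

$$
\Phi(t,\xi)=\max\Big\{0,\ \max_{\bar\gamma\le\gamma\le\gamma_1}\big[\gamma\xi-2\sqrt{A(\gamma)\,t}\,\big]\Big\}.\tag{13}
$$

This function is convex in $\xi$ and vanishes for $\xi\le\xi_s$. For $\xi_s<\xi<\sqrt t\,g(\gamma_1)$ its slope is the root of $\xi=\sqrt t\,g(\gamma)$. In appendix B we prove that, as $t\to\infty$,

$$
-\Phi-o(\sqrt t)\ \le\ \ln N\ \le\ -\Phi+o(\sqrt t).\tag{14}
$$

The upper bound is uniform in all $\xi$. The lower bound is uniform for $\xi/\sqrt t$ in compact subsets of $(0,g(\gamma_1))$.

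## IV. The dipole that scatters

Let $L\to\infty$, and consider end points

$$t_e=L^2+O(L),\qquad \xi_e=\lambda\xi_s(L^2)+o(L),\qquad\lambda\ge1 .$$

We use the trajectory that passes through $(L^2,\lambda\xi_s(L^2))$. The *tube* around it is the region

$$\epsilon L^2\le t\le t_e,\qquad |\xi-\xi^*(t)|<\delta L ,$$

where $\epsilon$ and $\delta$ are fixed and as small as we need. Positive constants $c$ and $C$ do not depend on $L$.

### A. A random path

The exact amplitude satisfies $\partial_tN=\mathcal LN$ with the linear operator

$$\mathcal Lf=\int dK_\xi\{f_1S_2+f_2-f\}.$$

This defines a random path $\xi_t$, which starts at $(t_e,\xi_e)$ and runs towards smaller rapidity. It jumps to the first daughter at the rate $dK_\xi\,N_1S_2/N$ and to the second at the rate $dK_\xi\,N_2/N$. Its generator is

$$
\mathcal Df=-\partial_tf+\int dK_\xi\Big\{\frac{N_1S_2}{N}(f_1-f)+\frac{N_2}{N}(f_2-f)\Big\}=\frac1N(\mathcal L-\partial_t)(Nf).\tag{15}
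$$

We stop the path when it leaves the tube. Inside the tube the rates are continuous and $|y_i|$ is integrable with them, so the process exists and has finite variation [16]. It obeys Dynkin's formula

$$
\langle f\rangle_t=f(t_e,\xi_e)+\Big\langle\int_t^{t_e}dt'\,\mathcal Df\Big\rangle .\tag{16}
$$

All such expressions are understood to be stopped at the exit from the tube.

### B. The path stays near the trajectory

Let $\Phi^*(t,\xi)=\gamma(t)\xi-2\sqrt{A(\gamma(t))\,t}$. This is a tangent to $\Phi$ at $\xi^*(t)$. Put

$$
H=\Phi-\Phi^*\ge0,\qquad U=Ne^{\Phi^*},\qquad q_i=U_i/U .
$$

Eq. (14) gives

$$
\ln U\le-H+o(L)\quad\text{for all }\xi,\qquad \ln U(t_e,\xi_e)\ge-o(L).\tag{17}
$$

Now insert $N_i/N=e^{-\gamma y_i}q_i$ in Eqs. (4) and (15). With $h(q)=q\ln q-q+1\ge0$, we obtain in the tube

$$
\mathcal D\ln U=\mathcal E-W+o(1/L),\tag{18}
$$

$$
\mathcal E=\int dK_\xi\Big\{e^{-\gamma y_1}\big[S_2\,h(q_1)+N_2\big]+e^{-\gamma y_2}h(q_2)\Big\}\ \ge0,\qquad W=\frac{\chi(\gamma)}{\xi}+\partial_t\Phi^* .\tag{19}
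$$

The only approximation in Eq. (18) is the replacement of $F_\xi$ by 1 in the eigenvalue (6). Since $\partial_t\Phi^*=-\omega+\dot\gamma(\xi-\xi^*)$, Eq. (12) gives

$$
W=\omega\,\frac{\xi^*-\xi}{\xi}\quad(t<t_*),\qquad W=\omega\,\frac{(\xi-\xi^*)^2}{\xi\,\xi^*}\quad(t>t_*).\tag{20}
$$

The slope of $\Phi$ jumps from 0 to $\bar\gamma$ at $\xi_s$. To the right of $\xi_s$ it grows at the rate $1/(\sqrt t\,g')\ge c/L$. Hence $H\ge c(\xi-\xi^*)^2/L$ in the tube, and by convexity $H\ge c\delta^2L$ outside it. For $t<t_*$ and $\xi<\xi^*$ we have $H=\bar\gamma(\xi^*-\xi)$. Comparing with Eq. (20), we find $W\le CH/L^2$ throughout the tube.

Eqs. (16)–(18) now yield

$$
\langle H\rangle_t+\Big\langle\int_t^{t_e}\mathcal E\,dt'\Big\rangle\le o(L)+\frac{C}{L^2}\int_t^{t_e}\langle H\rangle_{t'}\,dt' .
$$

By Gronwall's inequality, uniformly in $t$,

$$
\langle H\rangle_t=o(L),\qquad\Big\langle\int_t^{t_e}\mathcal E\,dt'\Big\rangle=o(L).\tag{21}
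$$

The first relation says that the path leaves the tube with vanishing probability, and that $\xi_t-\xi^*=o(L)$ in probability. The second says that $U$ is locally almost constant, and $N$ is small, along most of the path.

To make this precise, fix $J=[T_1L^2,T_2L^2]$ with $\epsilon<T_1<T_2<1$. Choose $t$ uniformly in $J$ and $y$ uniformly in $[-2,-1]$, independently of the path. We call $(t,\xi)=(t,\xi_t+y)$ a *typical point* of $J$.

**Lemma 1.** Let $\Delta=O(L)$ have either sign. At a typical point, in probability,

$$
\frac{U(t,\xi)}{U(t,\xi_t)}\to1,\qquad N(t,\xi)\to0,\qquad \frac{N(t+\Delta,\xi)}{N(t,\xi)}\,e^{-\omega(t)\Delta}\to1 .\tag{22}
$$

The proof is in appendix C.

### C. From typical points to the end point

**Lemma 2.** Let $d(t,\xi)$ satisfy $0\le d\le C$ for $t\ge\min J$, and $\mathcal Dd\ge-o(L^{-2})$ at those points of the tube where $d>0$. If $d\to0$ in probability at a typical point of $J$, then $d(t_e,\xi_e)\to0$.

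*Proof.* Let $G$ be the sum over jumps of the rate times $(d_i-d)^2$. Then $\mathcal D(d^2)=2d\,\mathcal Dd+G\ge G-o(L^{-2})$, and this also holds where $d=0$. Eq. (16) gives, for $t\in J$,

$$
d^2(t_e,\xi_e)+\Big\langle\int_t^{t_e}G\,dt'\Big\rangle\le\langle d^2\rangle_t+o(1)\le C.\tag{23}
$$

Jumps to the second daughter with $y_2\in[-2,-1]$ have a rate of at least $c\,q_2\,dy_2/L$, and $q_2\to1$ by Lemma 1. The length of $J$ is proportional to $L^2$. The bound on $G$ therefore forces $d(t,\xi_t+y)-d(t,\xi_t)\to0$ in probability. So $d(t,\xi_t)\to0$ in probability, and the average of $\langle d^2\rangle_t$ over $J$ tends to zero. The first inequality in Eq. (23) proves the claim. ∎

We apply the lemma mainly to

$$
d=(u-v)_+/N,\tag{24}
$$

where $u\ge N$ is a solution and $v$ is a supersolution. Where $d>0$, Eq. (8) with $1-u_2\le S_2$ and $1-v_1\le1$ gives $\partial_tD\le\mathcal LD_+$. By Eq. (15), this means $\mathcal Dd\ge0$.

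## V. Diffractive production in the DGLAP region

### A. The gap as a shift of rapidity

Let $t_0/t_e\to T_0\in(0,1]$, and put $\Delta_k=\ln k/\omega(t_0)$, which is of order $L$. For every $\lambda\ge1$ and fixed $\theta>0$ we claim that

$$
\mathcal N_k(t_e,t_0;\xi_e)\ge(1-o(1))\,N(t_e+\theta\Delta_k,\xi_e)\qquad\text{if }\theta<1,\tag{25}
$$

$$
\mathcal N_k(t_e,t_0;\xi_e)\le N(t_e+\theta\Delta_k,\xi_e)+o\big(N(t_e,\xi_e)\big)\qquad\text{if }\theta>1,\ T_0<1.\tag{26}
$$

To prove Eq. (25), take $u=N$ in Eq. (24), together with the continuous supersolution

$$
v(t)=\begin{cases}1-S^k(t-\theta\Delta_k),& t\le t_0+\theta\Delta_k,\\ \mathcal N_k(t-\theta\Delta_k,t_0),& t\ge t_0+\theta\Delta_k.\end{cases}
$$

Choose $J$ just below $t_0$, so that $\theta\omega(t)<\omega(t_0)$ on $J$. By Lemma 1, at a typical point $v/N=ke^{-\omega(t)\theta\Delta_k}+o(1)\ge1-o(1)$, so $d\to0$. Lemma 2 at the end point $(t_e+\theta\Delta_k,\xi_e)$ gives Eq. (25).

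To prove Eq. (26), take $u=\mathcal N_k(t,t_0)$ and $v=N(t+\theta\Delta_k)$. Choose $J$ just above $t_0$, so that $\theta\omega(t)>\omega(t_0)$ on $J$. By Eq. (9), $d\le(k-v/N)_+$. This tends to zero at a typical point by Lemma 1, and Lemma 2 gives Eq. (26).

### B. The intercept at the end point

Write $\omega_e=\omega(t_e)$, and let $\Delta=sL$ with fixed $s>0$. Use Eq. (25) with $t_0=t_e$, where $\mathcal N_k\le kN$, and let $k$ decrease to $\lim e^{\omega_e\Delta}$. For every $\lambda\ge1$ this gives

$$
N(t_e+\Delta,\xi_e)\le\big(e^{\omega_e\Delta}+o(1)\big)N(t_e,\xi_e).\tag{27}
$$

For $\lambda>1$ the opposite inequality also holds. Take $v=N(t+\Delta)$ and $d=(e^{\omega_e\Delta}N-v)_+/N$, and choose $J$ strictly between $t_*$ and $t_e$. There $\omega=\omega_e$, so $d\to0$ at a typical point. Since $\partial_tv\ge\mathcal Lv-\int dK_\xi\,v_1v_2$, we have

$$
\mathcal Dd\ge-\frac1N\int dK_\xi\,v_1v_2\qquad\text{where }d>0.
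$$

For small $\delta$, $\Phi\ge cL$ in the part of the tube with $t\ge\min J$. Let $\gamma'$ be the slope of $\Phi$ at $(t,\xi)$. Convexity and Eq. (14) give $v_i\le e^{-\Phi-\gamma'y_i+o(L)}$ and $N\ge e^{-\Phi-o(L)}$. We also have $v_2\le v_2^\eta$, where $\eta\in(0,1)$ is chosen with $(1+\eta)\gamma_1<1$. Then

$$
\frac1N\int dK_\xi\,v_1v_2\le e^{-\eta\Phi+o(L)}\int dK\,e^{-\gamma'(y_1+\eta y_2)}\le e^{-cL}.
$$

Lemma 2 applies, and so Eq. (27) is an equality when $\lambda>1$.

### C. The diffractive cross section

We combine this equality with Eqs. (25) and (26) and let $\theta\to1$. For $\lambda>1$ the result is

$$
\frac{\mathcal N_k}{N}=k^m+o(1),\qquad \frac{N^D}{2N}=1-2^{m-1}+o(1),\qquad m=\frac{\omega_e}{\omega(t_0)}=\min\Big(1,\sqrt{\frac{Y_0}{Y_*}}\Big).\tag{28}
$$

So far $0<T_0<1$. By Eq. (9), $\mathcal N_k/N$ is monotone in $Y_0$ and lies between 1 and $k$. Its limit is continuous and runs from 1 to $k$. Hence Eq. (28) is uniform in $0\le Y_0\le Y$. The sequence of end points was arbitrary, so Eq. (28) is also uniform for $\lambda$ in compact subsets of $(1,\infty)$.

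It remains to integrate over the photon wave function. Put $y=\xi-\ln(Q^2/\Lambda^2)$. For massless quarks and either polarization, $d^2r\int dz\,|\Psi^{\gamma^*}|^2=w(y)\,dy$ with a continuous weight $0<w(y)\le C\min(1,e^y)$. The factor $e^y$ at large dipole sizes is the aligned jet contribution.

Let $\gamma\in(\bar\gamma,1)$ be the slope of $\Phi$ at $y=0$. By Eq. (14) and convexity, the region $|y|>\delta L$ contributes to either integral in Eq. (3) at most a fraction $\exp[-(1-\gamma)\delta L+o(L)]$ of $\sigma_{\rm tot}$. In the remaining region Eq. (28) holds uniformly. Letting $\delta\to0$ completes the proof of Eq. (1).

The gap distribution follows, in the sense of convergence after integration over any interval of $Y_0/Y$:

$$
\frac{n^D}{2N}\ \simeq\ -\frac1{\sigma_{\rm tot}}\frac{\partial\sigma^{\rm diff}}{\partial Y_0}\ \simeq\ \frac{\ln2}{4}\,\frac{2^{\sqrt{Y_0/Y_*}}}{\sqrt{Y_0Y_*}}\ \Theta(Y_*-Y_0).\tag{29}
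$$

Its integral is $1/2$. In Ref. [2] the diffractive gluon density in the coordinate representation is $n^D/r^2$. Eq. (29) gives its ratio to the inclusive density $2N/r^2$.

All the dependence on $Q^2$ enters through $Y_*$. In the double log limit $\lambda\gg1$ we have $\chi\simeq1/(1-\gamma)$ and $A\simeq\ln\lambda$, so that

$$Y_*\simeq\bar A\,Y/\ln\lambda,\qquad \bar A\approx0.96 .$$

For $Y_0<Y_*$, the trajectory runs along the critical line between $Y_0$ and $Y_*$, that is, inside the produced system. It avoids this line above the gap, as the linear evolution of Ref. [2] assumes, only for $Y_0>Y_*$. By Eq. (1), such gaps carry a vanishing fraction of the cross section.

### D. The number of interacting dipoles

In the dipole cascade [17], $\mathcal N_k$ is the average of $1-e^{-kI}$. Here $I=-\sum_i\ln S(t_0,r_i)$, and the sum runs over the dipoles present after evolution over $Y-Y_0$. Following Ref. [4], but without linearizing the logarithm, define the weight $w_n$ of $n$ participants as the average of $I^ne^{-I}/n!$.

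The ratio $\mathcal N_k/N$ is analytic for ${\rm Re}\,k>0$. It is locally bounded there, because $|1-e^{-kI}|\le\min(2,|k|I)$. By Vitali's theorem we may differentiate Eq. (28) at $k=1$, which gives

$$
\frac{w_n}{N}\to(-1)^{n+1}\binom mn,\qquad n\ge1 .\tag{30}
$$

For $m\to1$ and $n\ge2$ this behaves as $(1-m)/[n(n-1)]$, the shape found at fixed coupling in Ref. [4]. Eq. (30) is the Sibuya distribution, familiar from models with continuous replica symmetry breaking [18].

### E. The vicinity of the saturation scale

Eqs. (25)–(27) hold also for $\lambda=1$. This case includes the geometric scaling window and the points with $\xi=\xi_s+o(\sqrt Y)$ at which $N$ is of order one. Eqs. (26) and (27) prove that there

$$
\frac{N^D}{2N}\ge1-2^{\sqrt{Y_0/Y}-1}-o(1).\tag{31}
$$

By Eq. (25), equality holds in Eq. (31) wherever it holds in Eq. (27). The standard asymptotic form of $N$ in the dilute part of the scaling window [19] has this property. We have not proved that form, so for $\lambda=1$ we claim only the shift relations (25), (26) and the bound (31).

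## VI. Conclusions

We have solved the running coupling KL equation in the high energy limit of the DGLAP region. Eqs. (1), (2) and (29) fix the normalization of diffraction and its dependence on $Y_0$, $x_{Bj}$ and $Q^2$. They require neither a dilute approximation for the produced gluons nor a model of fluctuations. The index $m$ is the ratio of the intercept of the inclusive amplitude at $(x_{Bj},Q^2)$ to its intercept on the critical line at $Y_0$, capped at one.

The result has limits. It concerns the large-$N_c$ equation for a uniform target, with the running of the coupling as the only next-to-leading effect. We have not estimated the rate of convergence. The large subleading terms in $\ln Q_s^2$ [19] suggest that it is slow, so Eq. (1) should not be read as a fit to the HERA data.

## Appendix A: Prescriptions for the running coupling

For the parent dipole prescription $F_\xi=1$. For the smallest dipole prescription $F_\xi=\max(\xi,\xi_0)/\max(\xi,\xi+y_1,\xi_0)\le1$.

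For the Balitsky kernel [20], put $a=\bar\alpha_S(r_1)/\bar\alpha_S(r_2)\le1$ and $\mathbf r=\mathbf r_1+\mathbf r_2$. Then

$$
F_\xi=\frac{1}{r^2}\,\big|a^{1/2}r_2\hat{\mathbf r}_1+a^{-1/2}r_1\hat{\mathbf r}_2\big|^2\ge0 .
$$

We have $|r_2\hat{\mathbf r}_1+r_1\hat{\mathbf r}_2|=r$ and

$$a^{-1/2}-a^{1/2}\le a^{-1}-1\le\frac{2}{\xi_0}\ln\frac{r_2}{r_1}\le\frac{2r}{\xi_0r_1}.$$

Hence $\sqrt{F_\xi}\le1+2/\xi_0$. In all three cases $F_\xi\to1$ uniformly for bounded $y_i$.

## Appendix B: Proof of Eq. (14)

**Upper bound.** Fix $\eta>0$ and put $v=e^{-\Phi(t',\xi)}$ with $t'=(1+\eta)t+t_1$. Where $v<1$, let $\gamma$ be the maximizer in Eq. (13). Then $\xi\ge\sqrt{t'}g(\gamma)$, and convexity gives $v_i\le ve^{-\gamma y_i}$. For large $t_1$,

$$
\mathcal B[v]\le(1+\eta)\frac{\chi(\gamma)}{\xi}\,v\le(1+\eta)\sqrt{\frac{A(\gamma)}{t'}}\,v=\partial_tv .
$$

Where $v<1$ we also have $\Phi(t_1,\xi)\le\gamma_1\xi-2\sqrt{\bar At_1}$, so $N(0,\xi)\le v(0,\xi)$ for large $t_1$. By comparison, $N\le v$. Finally $|\Phi(t',\xi)-\Phi(t,\xi)|\le C(\sqrt{t'}-\sqrt t)$, and $\eta$ is arbitrary.

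**Lower bound.** We move a compactly supported subsolution along a curve with $\xi^*\dot\xi^*=\chi'(\gamma)$ that ends at the given point. If the point lies on or to the right of the critical line, we use Eq. (11). Otherwise we use $\xi^*=\sqrt{2\chi'(\gamma)t}$ with a constant $\gamma\in(\frac12,\bar\gamma)$.

Define the measure $\nu$ by $\int\nu\,\varphi=\int dK\,[e^{-\gamma y_1}\varphi(y_1)+e^{-\gamma y_2}\varphi(y_2)]$. It has exponential tails, and $\int\nu\,y=-\chi'(\gamma)$. Let $f(z)=(1-z^2/R^2)_+^2$. For any $\eta>0$ and large $R$,

$$
M(z)\equiv\eta f(z)+\int\nu(dy)\,[f(z+y)-f(z)-yf'(z)]\ge\frac c{R^2}\qquad(|z|\le R).\tag{B1}
$$

For $|z|\le0.7R$ this holds because the first term exceeds $\eta/4$ and the second is $O(R^{-2})$. For $|z|\ge0.7R$ we use the convexity of $f$ on $|z|\ge0.6R$. The bracket is non-negative for $|y|\le0.1R$, and it is at least $cy^2/R^2$ when $y$ points inwards. Larger $|y|$ contribute $o(R^{-2})$.

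For $t\ge t_1$ put

$$
u=\epsilon_0\,e^{-\phi(t)-\gamma(t)z}f(z),\qquad z=\xi-\xi^*(t),\qquad \dot\phi=\frac{\eta+(\gamma\chi'-\chi)_+}{\xi^*},\qquad\phi(t_1)=0 .
$$

Outside the support, $\partial_tu=0\le\mathcal B[u]$. On the support,

$$
\xi^*\big(\mathcal B[u]-\partial_tu\big)\ge\epsilon_0e^{-\phi-\gamma z}\big[M(z)-o(1)-C_R\,\epsilon_0\big].
$$

Here $o(1)$ refers to $t_1\to\infty$. It collects the effects of $F_\xi\xi^*/\xi\to1$ and $\xi^*\dot\gamma\to0$. The last term bounds the non-linearity.

We first take $t_1$ large. We then take $\epsilon_0$ so small that $u$ is a subsolution and $u\le N$ at $t_1$. These choices are uniform over the end points considered. At the end point, comparison gives $N\ge\epsilon_0e^{-\phi}$.

Along the trajectory (11), $d\Phi/dt=(\gamma\chi'-\chi)/\xi^*\ge0$. Along the other curves, $\Phi=0$ and $\gamma\chi'<\chi$. In both cases $\phi\le\Phi+C\eta\sqrt t$, which proves the lower bound.

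## Appendix C: Proof of Lemma 1

The probability of leaving the tube vanishes, so we disregard that event.

**Equal rapidities.** We have $S_2h(q_1)+N_2\ge\min(1,h(q_1))$. The marginal of $dK$ in $y_1$ has a density bounded below on every interval $[-M,M]$. The same holds for its marginal in $y_2$ on $[-2,-1]$. In both cases the other variable stays bounded, so $dK_\xi\ge c\,dK/L$.

By Eq. (21), the mean of $L\mathcal E$ over $J$ tends to zero. Hence $N\to0$ at a typical point. Also, for $t$ uniform in $J$ and $y$ uniform in any $[-M,M]$,

$$
U(t,\xi_t+y)/U(t,\xi_t)\to1\quad\text{in probability}.\tag{C1}
$$

This proves the first two statements.

**Increments along the path.** Let $e(t)$ be the mean of $\int\mathcal E\,dt'$ over the interval between $t$ and $t+\Delta$. By Eq. (21), the average of $e(t)$ over $J$ tends to zero. Write the jump rates as $q\,d\mu$, where $d\mu$ is $e^{-\gamma y_1}S_2\,dK_\xi$ or $e^{-\gamma y_2}dK_\xi$. Then $\int h(q)\,d\mu\le\mathcal E$.

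Young's inequality gives $\eta q|y|\le h(q)+e^{\eta|y|}-1$. For small $\eta$ we have $\int(e^{\eta|y|}-1)\,d\mu\le C/L$. Therefore

$$
\langle|\xi_{t+\Delta}-\xi_t|\rangle\le C(1+e(t)).\tag{C2}
$$

The increment of $\ln U$ along the path is the integral of Eq. (18) plus a martingale with jumps $\ln q$. By Eqs. (20) and (21), $\langle|W|\rangle=o(1/L)$. So the first part is at most $e(t)+o(1)$ in the mean.

For the martingale we use $q\min(\ln^2q,|\ln q|)\le Ch(q)$. We estimate the jumps with $|\ln q|\le1$ in mean square, and the others in the mean. This bounds the mean modulus of the martingale by $C(\sqrt{e}+e)$. Thus

$$
U(t+\Delta,\xi_{t+\Delta})/U(t,\xi_t)\to1\quad\text{in probability}.\tag{C3}
$$

**Different rapidities.** Write $\xi_t+y=\xi_{t+\Delta}+y'$. By Eq. (C2), $|y'|\le M$ with a probability arbitrarily close to one when $M$ is large. For a given path, $y'$ is a translate of $y$. So Eq. (C1), on a slightly enlarged $J$, applies at the rapidity $t+\Delta$. Together with Eq. (C3) it gives $U(t+\Delta,\xi)/U(t,\xi)\to1$ at a typical point.

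Finally, $\xi-\xi^*=o(L)$ implies $\Phi^*(t+\Delta,\xi)-\Phi^*(t,\xi)=-\omega(t)\Delta+o(1)$. This is the third statement of Eq. (22). ∎

## References

1. Yu. V. Kovchegov and E. Levin, Nucl. Phys. B 577 (2000) 221.
2. C. Contreras, E. Levin, R. Meneses and I. Potashnikova, arXiv:1806.10468.
3. A. H. Mueller and S. Munier, arXiv:1805.02847.
4. A. D. Le, A. H. Mueller and S. Munier, arXiv:2103.10088.
5. A. H. Mueller, arXiv:2512.07630.
6. C. Contreras, J. Garrido and E. Levin, arXiv:2610.27308.
7. E. Iancu, A. H. Mueller and D. N. Triantafyllopoulos, arXiv:2112.06353; see also arXiv:2512.11730.
8. Yu. V. Kovchegov, arXiv:1112.2598.
9. I. Balitsky, Nucl. Phys. B 463 (1996) 99; Yu. V. Kovchegov, Phys. Rev. D 60 (1999) 034008.
10. A. D. Le, arXiv:2103.07724.
11. T. Lappi, A. D. Le and H. Mäntysaari, arXiv:2307.16486.
12. L. V. Gribov, E. M. Levin and M. G. Ryskin, Phys. Rept. 100 (1983) 1; J. C. Collins and J. Kwiecinski, Nucl. Phys. B 335 (1990) 89.
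13. A. H. Mueller, Nucl. Phys. A 724 (2003) 223; J. L. Albacete et al., Phys. Rev. D 71 (2005) 014003.
14. W. H. Fleming, Appl. Math. Optim. 4 (1978) 329; M. Freidlin, Ann. Probab. 13 (1985) 639; L. C. Evans and P. E. Souganidis, Indiana Univ. Math. J. 38 (1989) 141.
15. J. Pumplin, Phys. Rev. D 8 (1973) 2899.
16. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), chapter 4.
17. A. H. Mueller, Nucl. Phys. B 415 (1994) 373.
18. E. Bolthausen and A.-S. Sznitman, Commun. Math. Phys. 197 (1998) 247; A. Bovier and I. Kurkova, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004) 481.
19. A. H. Mueller and D. N. Triantafyllopoulos, Nucl. Phys. B 640 (2002) 331.
20. I. Balitsky, Phys. Rev. D 75 (2007) 014001.
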